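\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Dynamical stability and instability of black holes in ModMax-dRGT-like massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of the charged AdS black holes of ModMax-dRGT-like massive gravity has so far been judged by their heat capacity. We study it with the field equations, for all multipoles and both parities, in the ghost-free region with $c_1<0$. We first reduce the coupled metric, St\"uckelberg and electromagnetic perturbations to an explicit quadratic action. We then prove that, for $c_2\le 0$, every black hole on the large van der Waals branch is linearly stable. For either sign of $c_2$, stability holds above an explicit horizon radius. Next, we show that a positive heat capacity is not enough. For $c_2=0$, the cold end of the small van der Waals branch is always unstable in infinitely many multipoles. Finally, we find the exact threshold at small graviton mass in terms of one ordinary differential equation. Beyond this threshold every multipole $\ell\ge1$ grows, at a rate that stays bounded away from zero as the graviton mass vanishes.
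\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves \cite{LIGO} and horizon-scale images \cite{EHT} have made black holes a testing ground for modified gravity. An exact solution can describe an equilibrium state only if small disturbances of it do not grow. In General Relativity this question was answered for static black holes by Regge, Wheeler, Zerilli and Moncrief \cite{RW,Zerilli,Moncrief}. A modified theory has additional degrees of freedom, so the question has to be asked again.

A nonlinear theory of massive gravitons without the Boulware-Deser ghost was constructed by de Rham, Gabadadze and Tolley (dRGT) \cite{dRGT}. Its version with a singular reference metric, called dRGT-like massive gravity, is due to Vegh \cite{Vegh}. It has charged AdS black holes \cite{Cai} with a van der Waals transition between a small and a large branch \cite{Xu}.

Several aspects of stability in massive gravity have been examined. For planar horizons, Davison studied transverse fluctuations \cite{Davison}, and Alberte and Khmelnitsky analyzed the St\"uckelberg fields and the absence of ghosts \cite{AK}. The mass term was interpreted as a solid in Ref. \cite{Solid}. A Birkhoff theorem was proved in Ref. \cite{Birkhoff}, and test fields on spherical backgrounds were studied in Refs. \cite{Prasia,Burikham}. The gravitational perturbations of Refs. \cite{KodamaArraut,BBP} concern different solutions, with a nonsingular reference metric. We know of no treatment of the coupled nonspherical perturbations of spherical black holes in the dRGT-like theory.

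On the electromagnetic side, the ModMax model \cite{ModMax} deforms Maxwell's theory while keeping duality and conformal invariance. Its black holes in Einstein gravity were found in Ref. \cite{Flores}, and the perturbation theory of nonlinear electrodynamics with a massless graviton is developed in Refs. \cite{Moreno,Nomura}. Eslam Panah \cite{Source} obtained the black holes of ModMax-dRGT-like massive gravity. He concluded from the heat capacity that the large ones are always stable and that smaller ones can be stable too. Later work has dealt with their thermodynamics and shadows \cite{Gogoi,Hassanabadi,Belhaj}.

In this paper we strengthen the thermodynamic stability of Ref. \cite{Source} to dynamical stability on explicit parameter ranges (Result 1). We also show that it fails dynamically on other ranges (Result 2), and we locate the boundary exactly for small graviton mass (Result 3).

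\section{Action and Field Equations}

With $G=c=1$, the action of Ref. \cite{Source} is
\begin{equation}
I=\frac{1}{16\pi}\int d^4x\sqrt{-g}\Big[\mathcal R-2\Lambda+m_g^2\sum_i c_iu_i-4\mathcal L\Big],\qquad
\mathcal L=\mathcal S\cosh\gamma-\sqrt{\mathcal S^2+\mathcal P^2}\,\sinh\gamma ,
\end{equation}
where $\mathcal S=F_{\mu\nu}F^{\mu\nu}/4$ and $\mathcal P=F_{\mu\nu}\widetilde F^{\mu\nu}/4$. The $u_i$ are the symmetric polynomials of $K=\sqrt{g^{-1}f}$.

We write the reference metric as $f_{\mu\nu}=C^2\Omega_{AB}(\phi)\partial_\mu\phi^A\partial_\nu\phi^B$, where $\Omega$ is the metric of the unit sphere and $\phi^A$ are two St\"uckelberg fields. Setting $\phi^A$ equal to the angular coordinates $\theta^A$ is a gauge choice, and it gives the reference metric of Ref. \cite{Source}. The matrix $K$ has two nonzero eigenvalues, $C\lambda_1$ and $C\lambda_2$. Hence $u_3=u_4=0$, and
\begin{equation}
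m_g^2\sum_ic_iu_i=-2a(\lambda_1+\lambda_2)-2b\lambda_1\lambda_2,\qquad a=-\tfrac12m_g^2Cc_1,\qquad b=-m_g^2C^2c_2 .
\end{equation}

Duality rotations map solutions of the ModMax equations to solutions and preserve the stress tensor \cite{ModMax}. The perturbations of electric, dyonic and magnetic black holes are therefore equivalent. We work in the magnetic frame, $F=q\sin\theta\,d\theta\wedge d\varphi$. There $\mathcal S>0$, and
\begin{equation}
-4\mathcal L=-e^{-\gamma}F_{\mu\nu}F^{\mu\nu}+2\sinh\gamma\,\frac{\mathcal P^2}{\mathcal S}+O(\mathcal P^4). \label{MM}
\end{equation}

\section{Black Hole Solutions}

The solution of Ref. \cite{Source} is $ds^2=-\psi dt^2+dr^2/\psi+r^2\Omega$, with
\begin{equation}
\psi=1-b-ar-\frac{2M}{r}+\frac{Z}{r^2}-\frac{\Lambda r^2}{3},\qquad Z=q^2e^{-\gamma}.
\end{equation}
For a dyon, $q^2$ is the sum of the squares of the two charges. Our criteria depend on $q$ and $\gamma$ only through $Z$. The value $Z=0$ will mean that the gauge field is omitted. We use the following functions of $r$:
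\begin{equation}
\alpha=ar,\qquad w=ar+b,\qquad x=-\Lambda r^2,\qquad z=Z/r^2,\qquad \tau=r\psi' .
\end{equation}
Let $T(r)$ be the Hawking temperature of the solution with horizon radius $r$, at fixed charge and couplings. For every $M$ we have
\begin{equation}
(r\psi)'=4\pi rT(r)=1-b-2\alpha+x-z,\qquad 4\pi r^2T'(r)=x+3z-(1-b). \label{T}
\end{equation}
When $T>0$, the heat capacity $C_q$ has the sign of $T'(r_+)$. If $b<1$ and $0<12|\Lambda|Z\le(1-b)^2$, then $T'$ vanishes at two radii $r_1\le r_2$, with
\begin{equation}
|\Lambda|(r_1^2+r_2^2)=1-b,\qquad |\Lambda|r_1^2r_2^2=3Z . \label{spin}
\end{equation}
The small branch $r_+<r_1$ and the large branch $r_+>r_2$ both have $C_q>0$.

Throughout the paper, a black hole is a solution with $T(r_+)>0$ and $\psi>0$ for $r>r_+$, and we assume
\begin{equation}
\Lambda<0,\qquad a>0,\qquad w(r_+)>0 . \label{stand}
\end{equation}
We will see that $w$ multiplies the kinetic term of the St\"uckelberg fields. So, for $c_1\neq0$, the last two inequalities say exactly that this term is positive on and outside the horizon.

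\section{Linear Perturbations}

Let $Y$ be a real spherical harmonic of degree $\ell$ and unit norm, and put
\begin{equation}
L=\ell(\ell+1),\qquad \mu=L-2 .
\end{equation}
We denote by $\nabla$ the derivative on the unit sphere, by $Y_{AB}$ the trace-free part of $\nabla_A\nabla_BY$, and we set $S^A=\epsilon^{AB}\nabla_BY$. Then $\int|\nabla Y|^2=\int|S|^2=L$ and $\int|Y_{AB}|^2=\int|\nabla_{(A}S_{B)}|^2=L\mu/2$.

In spherical symmetry the stress tensor restricted to the $(t,r)$ plane is proportional to the metric. Birkhoff's argument applies \cite{Birkhoff}, and $\ell=0$ perturbations only shift the mass and the charges. From now on $\ell\ge1$.

The background solves the field equations. Up to total derivatives, the quadratic action is therefore independent of how a linear perturbation is completed at second order. We use this freedom to give the spheres of constant $t$ and $r$ a metric $r^2\sigma_{AB}$ with $\det\sigma=\det\Omega$ exactly.

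We need the mass term to second order. Let $j$ be the Jacobian of $\phi$ on such a sphere, and let $e_{AB}$ be the trace-free part of $\nabla_{(A}\delta\phi_{B)}-\frac12\delta\sigma_{AB}$. Let $D\phi$ be the derivative of $\phi$ in the two directions normal to the sphere. The tangential part of the matrix $r^2g^{\mu\nu}\partial_\mu\phi^A\partial_\nu\phi_B$ has eigenvalues $j\exp(\pm\sqrt2|e|)$. The normal part is of second order, and it adds half of its trace to both $r(\lambda_1+\lambda_2)$ and $r^2\lambda_1\lambda_2$. Thus
\begin{equation}
r^2\left[a(\lambda_1+\lambda_2)+b\lambda_1\lambda_2\right]=2\alpha\sqrt j+bj+\frac{\alpha}{2}|e|^2+\frac{w}{2}r^2|D\phi|^2 . \label{solid}
\end{equation}
The map $\phi$ has degree one, so
\begin{equation}
\int j=4\pi,\qquad \int2\sqrt j=8\pi-\frac14\int(j-1)^2 \label{degree}
\end{equation}
to this order. The minus sign in Eq. (\ref{degree}) is the origin of all the instabilities found below.

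\subsection{Axial Sector}

Let $a,b$ as indices run over $t,r$. After fixing the $U(1)$ gauge, the general axial perturbation is
\begin{gather}
ds^2=g_{ab}dx^adx^b+r^2\sigma_{AB}(d\theta^A+S^Ah_adx^a)(d\theta^B+S^Bh_bdx^b),\notag\\
\delta\sigma_{AB}=2s\nabla_{(A}S_{B)},\qquad \delta\phi^A=\xi S^A,\qquad \delta A=YA_adx^a ,
\end{gather}
where $g_{ab}$ is unperturbed and $j=1$.

This metric is a submersion onto the $(t,r)$ plane, and the mean curvature of its fibres is unperturbed. By O'Neill's formula (Ref. \cite{Besse}, Corollary 9.37), the perturbation changes three terms of $\mathcal R$. The first is the curvature of the fibres, whose integral is topological. The second is minus the square of their shear, $(\partial_as-h_a)\nabla_{(A}S_{B)}$. The third is the Kaluza-Klein term $-\frac14r^2|S|^2(dh)_{ab}(dh)^{ab}$. Adding Eqs. (\ref{MM}) and (\ref{solid}), we find
\begin{align}
16\pi I_2=\int dt\,dr\Big\{&\frac L2r^4(dh)_{tr}^2+2e^{\gamma}r^2(dA)_{tr}^2-\frac{L\mu}{2}r^2|ds-h|^2-Lwr^2|d\xi-h|^2\notag\\
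&-2Le^{-\gamma}|A+qh|^2-\frac{L\mu}{2}\alpha(s-\xi)^2\Big\},\label{axial}
\end{align}
where $|v|^2=-v_t^2/\psi+\psi v_r^2$ for a one-form $v$.

The conserved energy is obtained by making all six signs positive and replacing $|v|^2$ by $v_t^2/\psi+\psi v_r^2$. Under the conditions (\ref{stand}) it is a sum of squares. A growing mode with finite energy and no flux through the boundaries must have zero energy. Then $h=d\xi$, $A=-qh$ and, for $\ell\ge2$, $s=\xi$. Such a mode is pure gauge, so the axial sector is always stable.

\subsection{Polar Sector}

We follow the idea of Moncrief \cite{Moncrief} and solve the constraints inside the action. We introduce three weights and one function,
\begin{equation}
(w_1,w_2,w_3)=(\mu,\,2w,\,4z),\qquad W=r(L+\tau-2\psi)=(\mu+2b)r+ar^2+6M-\frac{4Z}{r}. \label{W}
\end{equation}
Since $W'=w_1+w_2+w_3>0$ and $W(r_+)>Lr_+$, we have $W>Lr_+$ everywhere outside the horizon.

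Let $H$ be the mean curvature of the spheres inside the slices of constant $t$. Under the diffeomorphism generated by $\zeta^tY\partial_t+\zeta^rY\partial_r+\zeta\nabla Y$,
\begin{equation}
\delta H=\frac{W\zeta^r}{r^3\sqrt\psi}Y,\qquad \delta\ln\sqrt{\det\sigma}=\Big(\frac{2\zeta^r}{r}-L\zeta\Big)Y,\qquad \delta g_{tA}=(r^2\dot\zeta-\psi\zeta^t)\nabla_AY .
\end{equation}
We can therefore set these three perturbations to zero. This determines $\zeta^r$, $\zeta$ and $\zeta^t$ in turn, with no integration. The gauge fixing is complete, so no equation is lost by imposing it in the action \cite{MST}. The general polar perturbation becomes
\begin{gather}
ds^2=-\psi(1+\chi Y)^2dt^2+\frac{\Theta^2}{\psi}(dr+\beta Ydt)^2+r^2\sigma_{AB}(d\theta^A+\nu\nabla^AYdr)(d\theta^B+\nu\nabla^BYdr),\notag\\
\Theta=1+\tfrac12Lr\nu Y,\qquad \delta\sigma_{AB}=2sY_{AB},\qquad \delta\phi^A=\xi\nabla^AY,\qquad \delta F=\pounds_{\eta\nabla Y}F .
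\end{gather}
With this $\Theta$ we have $H=2\sqrt\psi/r$ exactly. The invariant $\mathcal P$ vanishes at first order, so the second term of Eq. (\ref{MM}) drops out. We write
\begin{equation}
X=(X_1,X_2,X_3)=(s,\xi,\eta),\qquad J_i=X_i'-\nu .
\end{equation}
A field with zero weight is absent. This applies to $s$ when $\ell=1$ and to $\eta$ when $Z=0$.

We start with the part of the ADM Lagrangian that contains no time derivatives or shift. As in Geroch's energy argument \cite{Geroch}, we write the scalar curvature of a slice in terms of the foliation by spheres:
\begin{equation}
{}^{(3)}\mathcal R=\frac{2\mathcal G}{r^2}-\frac{2\Delta_\sigma\Theta}{r^2\Theta}-\frac{2\sqrt\psi}{\Theta}H'-\frac32H^2-|\Pi|^2 .
\end{equation}
Here $\mathcal G=1+\frac12L\mu sY+\dots$ is the Gauss curvature of $\sigma$, and $\Pi$ is the shear of the spheres, with $|\Pi|^2=\psi J_1^2|Y_{AB}|^2$. This part of the Lagrangian is then
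\begin{equation}
2(1+\chi Y)\left(\Theta\mathcal E-\Delta_\sigma\Theta-\mathcal E_0\right),\qquad
\mathcal E=\mathcal G-3\psi-r^2\Big(\Lambda+8\pi\rho+\frac12|\Pi|^2\Big), \label{pot}
\end{equation}
where $\mathcal E_0=\tau-2\psi$ is the background value of $\mathcal E$. The quantity $8\pi r^2\rho$ is the sum of Eq. (\ref{solid}), with $e_{AB}=(\xi-s)Y_{AB}$ and $|D\phi|^2=\psi J_2^2|\nabla Y|^2$, and of the magnetic energy $z(1-L\eta Y)^2+Z\psi J_3^2|\nabla Y|^2$.

Using Eq. (\ref{degree}) and $\int\mathcal G=4\pi$, the first and second order parts of $\mathcal E$ satisfy
\begin{align}
\mathcal E_1&=\frac L2\sum_iw_iX_i\,Y,\\
\int\mathcal E_2&=-\frac L4\Big[r^2\psi\sum_iw_iJ_i^2+4Lz\eta^2-L\alpha\xi^2+\mu\alpha(s-\xi)^2\Big].
\end{align}
The lapse $\chi$ sets the linear part of the bracket in Eq. (\ref{pot}) to zero. This constraint is algebraic:
\begin{equation}
W\nu=-\sum_iw_iX_i . \label{con}
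\end{equation}
What remains of Eq. (\ref{pot}) at second order is $2\int[(\Theta-1)\mathcal E_1+\mathcal E_2]=-\frac12L^2rW\nu^2+2\int\mathcal E_2$.

We turn to the kinetic part. In an orthonormal frame, the extrinsic curvature $\mathcal K$ of the slices is
\begin{gather}
\sqrt\psi\,\mathcal K_{rr}=\Big(\frac{Lr\dot\nu}{2}-\beta'+\frac{\psi'\beta}{2\psi}\Big)Y,\qquad
\mathcal K_{rA}=\frac{1}{2r}\Big(r^2\dot\nu-\frac\beta\psi\Big)\nabla_AY,\notag\\
\sqrt\psi\,\mathcal K_{AB}=\dot sY_{AB}-\frac\beta rY\delta_{AB}.
\end{gather}
Hence
\begin{equation}
r^2\int\left[\mathcal K_{ij}\mathcal K^{ij}-(\mathrm{tr}\,\mathcal K)^2\right]=\frac{L\mu r^2}{2\psi}\dot s^2+\frac L2\Big(r^2\dot\nu+\frac\beta\psi\Big)^2-\Big(\frac{2r\beta^2}{\psi}\Big)' .
\end{equation}
The shift $\beta$ appears nowhere else, so its equation is $\beta=-r^2\psi\dot\nu$. The time derivatives in Eqs. (\ref{MM}) and (\ref{solid}) add $Lr^2(w_2\dot\xi^2+w_3\dot\eta^2)/(2\psi)$.

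Collecting the terms, we obtain the reduced action
\begin{equation}
I_2=\frac{L}{32\pi}\int dt\left(\|\dot X\|^2-Q[X]\right),\qquad \|X\|^2=\int_{r_+}^\infty\frac{r^2}{\psi}\sum_iw_iX_i^2\,dr, \label{red}
\end{equation}
where
\begin{gather}
Q[X]=\int_{r_+}^\infty\Big[r^2\psi\sum_iw_iJ_i^2+V\Big]dr,\notag\\
V=L\left(rW\nu^2+4z\eta^2-\alpha\xi^2\right)+\mu\alpha(s-\xi)^2, \label{Q}
\end{gather}
and $\nu$ is given by Eq. (\ref{con}). The equation for $\nu$ recovers the lapse, $\chi=\frac12Lr\nu-r^2\psi\sum_iw_iJ_i/W$.

As a check, set $a=b=Z=0$. Then $rs$ obeys a wave equation with potential $U^2+\psi U'+L\mu\psi/(rW)$, where $U=6M\psi/(rW)$. This is Chandrasekhar's form of the Zerilli potential \cite{Chandra}.

\subsection{Boundary Conditions and Growing Modes}

We allow all perturbations of finite energy. By this we mean that $\|X\|<\infty$ and that each nonnegative term in Eq. (\ref{Q}) has a finite integral. Then $rJ_i$ and $r\nu$ are square integrable at infinity, so each $X_i$ has a limit there. The finite norm forces $s\to0$ and $\xi\to0$. The value $\eta(\infty)$ can be set to zero or left free. These are the two usual reflecting conditions for the gauge field, and all our results hold for both.

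The only negative term in $Q$ is bounded by a constant times $\|X\|^2$. So $Q$ is closed and bounded below, and it defines a self-adjoint operator $\mathcal A$ with $\ddot X=-\mathcal AX$. We call a black hole \emph{stable} if $Q\ge0$ for every $\ell\geq 1$. It then has no exponentially growing mode of either parity.

To estimate $Q$ we use a version of the $S$-deformation of Ishibashi and Kodama \cite{IK}. From $rw_i'=(0,2\alpha,-8z)$ and Eq. (\ref{con}), we find for any function $k(r)$ the identity
\begin{equation}
r^2\psi\sum_iw_iJ_i^2+V=r^2\psi\sum_iw_i\Big(J_i+\frac{kX_i}{r\psi}\Big)^2+V_k-\Big(rk\sum_iw_iX_i^2\Big)', \label{id}
\end{equation}
where
\begin{equation}
V_k=(L-2k)\left(rW\nu^2+4z\eta^2-\alpha\xi^2\right)+\mu\alpha(s-\xi)^2+\Big[(rk)'-\frac{k^2}{\psi}\Big]\sum_iw_iX_i^2 .
\end{equation}
We choose
\begin{equation}
k=\min(\psi,L/2). \label{k}
\end{equation}
The boundary term at the inner end is nonnegative. The one at infinity tends to zero along a sequence of radii, because $\sum_iw_iX_i^2$ is integrable there. Therefore
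\begin{equation}
Q[X]\ge\int_{r_+}^\infty V_k\,dr,\qquad\text{and}\qquad V_k\ge0\ \text{ wherever }\ \psi> L/2 . \label{low}
\end{equation}

It follows that a negative value of $Q$ produces a true growing mode. Indeed, Eq. (\ref{low}) gives $Q[X]\ge-\mathrm{const}\int_{r_+}^R\sum_iw_iX_i^2dr$ for a finite $R$. Take a sequence with unit norm and bounded $Q$ that converges weakly to zero. By Rellich's theorem it converges to zero in $L^2$ on compact subsets of $(r_+,\infty)$. An interval $(r_+,r_++\delta)$ contributes only $O(\delta)$ to the last integral, because of the factor $1/\psi$ in the norm. Hence $\liminf Q\ge0$ along the sequence, and $\mathcal A$ has no negative essential spectrum.

So if $Q[X]<0$ for some $X$, the operator $\mathcal A$ has an eigenvalue $-\Gamma^2$ with
\begin{equation}
\Gamma^2\ge-Q[X]/\|X\|^2 . \label{rate}
\end{equation}
Near the horizon the corresponding mode is $e^{\Gamma v}$ times an analytic function of $r$, where $v$ is the advanced time. In the coordinates $(v,r)$ the only metric component that could diverge is $\delta g_{rr}=2r^2Y\sum_iw_i(\psi J_i-\dot X_i)/(\psi W)$. It is finite, so the mode is regular on the future horizon.

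\section{Dynamical Stability}

By Eq. (\ref{low}), it is enough to examine the radii where $p=L-2\psi$ is positive. There $k=\psi$, $W=r(p+\tau)$, and
\begin{equation}
V_k=\frac{p}{p+\tau}\Big(\sum_iw_iX_i\Big)^2+4z(p+\tau)\eta^2+\mu\tau s^2+\mu\alpha(s-\xi)^2+(2w\tau-p\alpha)\xi^2 .
\end{equation}
Suppose that $\tau\ge0$, and define
\begin{equation}
\varepsilon=p-\mu=2-2\psi\le2,\qquad m=\frac{\mu\alpha}{\tau+\alpha},\qquad \tilde s=s-\frac{\alpha\xi}{\tau+\alpha}.
\end{equation}
For any number $B$ with $\varepsilon-2w\tau/\alpha\le B\le\varepsilon$, completing the square in $s$ gives
\begin{equation}
V_k\ge\frac{p}{p+\tau}\Big(\sum_iw_iX_i\Big)^2+4z(p+\tau)\eta^2+\mu(\tau+\alpha)\tilde s^2-\alpha(m+B)\xi^2 .
\end{equation}
If $m+B\le0$, then $V_k\geq0$. We may thus assume $m+B>0$.

Since $(m+2w)\xi=\sum_iw_iX_i-4z\eta-\mu\tilde s$, the Cauchy-Schwarz inequality bounds the first three terms from below by
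\begin{equation}
(m+2w)^2\xi^2\Big/\Big(1+\frac\tau p+\frac{4z}{p+\tau}+\frac m\alpha\Big).
\end{equation}
After clearing the denominator, we see that $V_k\ge0$ provided
\begin{equation}
\frac{\mu(4w-\alpha-B)}{\tau+\alpha}+\frac{4w^2}{\alpha}-B\ \ge\ (m+B)\Big(\frac\tau p+\frac{4z}{p+\tau}\Big). \label{star}
\end{equation}
The ratio $n=(m+B)/p$ is at most one, because $m\le\mu$ and $B\le\varepsilon$. The right side of Eq. (\ref{star}) is therefore at most $n\tau+4z$.

\subsection{Large Black Holes}

We assume that $T'(r)\ge0$ for all $r\ge r_+$. Then $r\psi=\int_{r_+}^r4\pi\bar rT(\bar r)d\bar r\le2\pi r^2T(r)$. By Eq. (\ref{T}) this gives $\tau\ge\psi\ge0$, as required. We verify Eq. (\ref{star}) in two situations.

\textbf{For $b\ge0$ and $|\Lambda|r_+^4\ge3Z$:}

Here $w\ge\alpha$, so we can take $B=\varepsilon-2\tau$. Using Eq. (\ref{T}), we define
\begin{equation}
D=2(x-z)=2\tau+4\alpha+2b-\varepsilon,\qquad E=4w-\alpha-B=3\alpha+4b+2\tau-\varepsilon .
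\end{equation}
For all $r\ge r_+$ we have $x\ge3z$ and $x+3z\ge1-b$. These imply $x\ge(1-b)/2$ and $D\ge4x/3$. Consequently,
\begin{equation}
D\ge4z,\qquad 3D\ge2(1-b),\qquad E=\frac{3D}{4}+\frac\tau2+\frac{5b}{2}-\frac\varepsilon4\ge\frac\tau2 .
\end{equation}
Also, $4w^2/\alpha\ge4\alpha+8b$, so $4w^2/\alpha-B\ge D+6b$. It is thus enough to show that
\begin{equation}
\frac{\mu E}{\tau+\alpha}+D+6b\ge(m+B)\Big(\frac\tau p+\frac{D}{p+\tau}\Big). \label{star2}
\end{equation}

i) Let $\ell\ge2$, so that $\mu\ge4$. The right side is at most $\tau+D$, and we need $\mu E/(\tau+\alpha)\ge\tau$. If $\tau+\alpha\le2$, this follows from $E\ge\tau/2$. If $\tau+\alpha>2$, then $E\ge2(\tau+\alpha)-2\ge\tau+\alpha$. Moreover, $0<m+B\le\mu+2-2\tau$ gives $\tau<\mu$, and the inequality again holds.

ii) Let $\ell=1$, so that $\mu=m=0$ and $p=\varepsilon$. Then Eq. (\ref{star2}) becomes
\begin{equation}
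6b+\frac{3\tau D}{\varepsilon+\tau}\ge\frac{\tau(\varepsilon-2\tau)}{\varepsilon}.
\end{equation}
The left side is at least $2\tau/(\varepsilon+\tau)$, because $3D\ge2(1-b)$ and $b\ge0$. The right side is at most $2\tau/(\varepsilon+\tau)$, because $(\varepsilon-2\tau)(\varepsilon+\tau)\le\varepsilon^2\le2\varepsilon$.

\textbf{For $3ar_++4b\ge2+4Z/r_+^2$, with either sign of $b$:}

Now $4w-\alpha\ge2+4z$ for all $r\ge r_+$. We put $\omega=2w/\alpha$ and take $B=\varepsilon-\omega\tau$. The first term in Eq. (\ref{star}) is nonnegative. From $4w^2/\alpha=4w-\alpha+\alpha(1-\omega)^2$ we get
\begin{equation}
\frac{4w^2}{\alpha}-B\ge4z+\omega\tau+\alpha(1-\omega)^2 .
\end{equation}
It remains to show that $(n-\omega)\tau\le\alpha(1-\omega)^2$, which is clear for $n\le\omega$.

Otherwise $\omega<n\le1$. In this case $2w>4w-\alpha\ge2$, so $\omega>2/\alpha$. Also $\omega>1/2$, since $4w>\alpha$. Then
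\begin{equation}
m+B=\frac{p\alpha}{\tau+\alpha}+\tau\Big(\frac{\varepsilon}{\tau+\alpha}-\omega\Big)\le\frac{p\alpha}{\tau+\alpha},
\end{equation}
which means $\tau\le\alpha(1-n)/n$. Hence
\begin{equation}
(n-\omega)\tau\le\frac{\alpha(n-\omega)(1-n)}{n}\le\frac{\alpha(1-\omega)^2}{4n}\le\alpha(1-\omega)^2 .
\end{equation}
We have proved the following statement.

\medskip
\noindent\textbf{Result 1.} \emph{Consider a black hole that satisfies (\ref{stand}) and has $T'\ge0$ on $[r_+,\infty)$. It is stable, for all multipoles and both parities, if either}
\begin{equation}
c_2\le0\quad\text{and}\quad|\Lambda|r_+^4\ge3q^2e^{-\gamma}, \label{c1}
\end{equation}
\emph{or}
\begin{equation}
-m_g^2C\Big(\frac32c_1r_++4Cc_2\Big)\ge2+\frac{4q^2e^{-\gamma}}{r_+^2}. \label{c2}
\end{equation}
\medskip

By Eq. (\ref{spin}), $|\Lambda|r_2^4\ge3Z$. So for $c_2\le0$ the whole large van der Waals branch is stable, and so is every neutral black hole with positive heat capacity. For any $c_2$, the condition (\ref{c2}) covers all sufficiently large black holes.

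\subsection{Cold Black Holes}

We now look for negative values of $Q$. Let $\xi$ be smooth, with compact support outside the horizon, and choose $\eta=0$ and $\mu s=(\alpha-2w)\xi$. Then $W\nu=-\alpha\xi$. As $\ell\to\infty$, both $s$ and $\nu$ are $O(1/L)$, and $Lr/W\to1$. Equation (\ref{Q}) gives
\begin{equation}
Q\ \longrightarrow\ Q_\infty[\xi]=\int\left[2wr^2\psi\,\xi'^2-\alpha(2-3\alpha-4b)\xi^2\right]dr . \label{Qinf}
\end{equation}
If $Q_\infty[\xi]<0$ for one $\xi$, every sufficiently large $\ell$ has a growing mode.

Let $r_e$ be an extremal radius, with $T(r_e)=0$, $T'(r_e)>0$ and $w(r_e)>0$. For the extremal solution, $r^2\psi\simeq\kappa(r-r_e)^2$, where $\kappa=x+z-\alpha$ is evaluated at $r_e$. The constant in Hardy's inequality,
\begin{equation}
\int(r-r_e)^2\xi'^2dr\ge\frac14\int\xi^2dr,
\end{equation}
is sharp for functions supported in any interval $(r_e,r_e+\delta)$. So $Q_\infty[\xi]<0$ for some such $\xi$ if
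\begin{equation}
w(x+z-\alpha)<2\alpha(2-3\alpha-4b)\qquad\text{at }r=r_e . \label{BF}
\end{equation}
On the support of $\xi$, the function $\psi$ depends continuously on $r_+$. The same $\xi$ therefore works for all $r_+$ slightly larger than $r_e$. Equation (\ref{BF}) is a violation of the Breitenlohner-Freedman bound in the near-horizon region, a mechanism known from other extremal black holes \cite{DR,HI}.

Now let $c_2=0$, and let $r_e<r_1$ be the end of the small branch. The condition $T(r_e)=0$ reads $2\alpha=1+x-z$, which turns Eq. (\ref{BF}) into
\begin{equation}
7x-3z<3 . \label{seven}
\end{equation}
On the small branch $x+3z>1$, and Eq. (\ref{spin}) gives $x<1/2$. Thus $7x-3z<8x-1<3$, and the inequality always holds.

\medskip
\noindent\textbf{Result 2.} \emph{If the inequality (\ref{BF}) holds, every black hole with $r_+$ sufficiently close to $r_e$ has positive heat capacity, no ghost, and a growing polar mode for all sufficiently large $\ell$. For $c_2=0$ this always happens at the cold end of the small van der Waals branch.}
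\medskip

This result also shows that neither part of the condition (\ref{c1}) can be relaxed.

i) The factor $3$ is optimal. Take $b=0$ and $12|\Lambda|Z=1$, so that $12xz=1$ and $T'\ge0$ everywhere. Choose $a>0$ so that $x$ is slightly below $1/2$ at $r_e$. Then Eq. (\ref{seven}) holds, while $|\Lambda|r_e^4/Z=12x^2$ is as close to $3$ as we like.

ii) The sign of $c_2$ matters. Take the parameters of Fig. 4 of Ref. \cite{Source}, namely $q=1$, $m_g=0.8$, $\Lambda=-0.5$, $C=0.4$, $c_1=-10$ and $c_2=23$. They give $a=1.28$ and $b=-2.3552$. For $\gamma=0$,
\begin{equation}
4\pi rT=\tfrac12(r-2.56)^2+0.0784-r^{-2},
\end{equation}
and the large branch begins at an extremal radius with $2.85<r_e<2.86$. There $w>0$, the left side of Eq. (\ref{BF}) is below $0.75$, and the right side is above $3.1$. The coldest large black holes, which are stable according to the heat capacity, are thus dynamically unstable. On the other hand, Eq. (\ref{c2}) proves stability for all $r_+\ge3.1$ and all $\gamma\ge0$.

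\subsection{Small Graviton Mass}

Finally, we let $m_g\to0$ at fixed $c_1<0$, $c_2$, $C$, $\Lambda$, $Z$ and $r_+$. The ratio $d=b/a=2Cc_2/c_1$ is fixed, and $w=a(r+d)$ with $r_++d>0$. Let $\psi_0$ be the Reissner-Nordstr\"om-AdS function with horizon $r_+$, which we take to have positive temperature. We have $r\psi=r\psi_0-b(r-r_+)-a(r^2-r_+^2)$.

Consider the solution of
\begin{equation}
\left[(r+d)r^2\psi_0\,y'\right]'+ry=0,\qquad y(r_+)=1, \label{ODE}
\end{equation}
that is regular at the horizon. It obeys the Volterra equation
\begin{equation}
y(r)=1-\int_{r_+}^r\frac{du}{(u+d)u^2\psi_0(u)}\int_{r_+}^{u}\bar u\,y(\bar u)\,d\bar u . \label{Volt}
\end{equation}
The function $(u^2-r_+^2)/[(u+d)u^2\psi_0]$ is integrable on $(r_+,\infty)$. So the iteration converges uniformly, and $y$ extends continuously to $r=\infty$.

\textbf{When $y$ has a zero at a finite radius:}

We introduce
\begin{equation}
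Q_0[\xi]=\int\left[(r+d)r^2\psi_0\xi'^2-r\xi^2\right]dr .
\end{equation}
This form vanishes on the function that equals $y$ up to its first zero and is zero afterwards. That function has a corner, so it is not a stationary point, and $Q_0$ takes negative values. Since $\psi_0$ has a simple zero, a logarithmic cutoff at the horizon changes $Q_0$ by an arbitrarily small amount. Hence $Q_0[\xi]<0$ for a smooth $\xi$ of compact support.

Take $X=(0,\xi,0)$. Since $W>Lr_+$, we have $\nu=O(a/L)$, and
\begin{equation}
Q[X]=2aQ_0[\xi]+O(a^2),\qquad \|X\|^2=2a\int\frac{(r+d)r^2}{\psi_0}\xi^2dr+O(a^2),
\end{equation}
uniformly in $\ell$. By Eq. (\ref{rate}), every $\ell\ge1$ has a growing mode for small $a$. The rate is bounded below independently of $\ell$ and $a$.

\textbf{When $y>0$ on $[r_+,\infty]$:}

Let $y_\delta$ solve Eq. (\ref{ODE}) with $ry$ replaced by $(1+\delta)ry$. We fix $\delta\in(0,1)$ so small that $y_\delta>0$ on $[r_+,\infty]$, and we set $\hat k=-r\psi y_\delta'/y_\delta\ge0$. By the analogue of Eq. (\ref{Volt}), $-r\psi_0y_\delta'/y_\delta$ tends to $(1+\delta)/2<1$ at infinity. So we can fix a radius $R$ such that, for all small $a$,
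\begin{equation}
\hat k(R)\le1,\qquad\text{and}\qquad\psi\ge1+2z,\quad\tau\ge0,\quad2w\ge\alpha\quad\text{for }r\ge R .
\end{equation}

For $r\ge R$ we use Eqs. (\ref{id}) and (\ref{k}). Here $B=\varepsilon-2w\tau/\alpha\le-4z-\tau$, so Eq. (\ref{star}) holds. This region contributes at least the boundary term $Rk\sum_iw_iX_i^2$ at $R$. Since $k(R)\ge1$, that term is at least $2Rw(R)\xi(R)^2$.

For $r\le R$ we complete only the square that contains $J_2$:
\begin{equation}
2wr^2\psi J_2^2\ge-(2wr\hat k\xi^2)'+4wr\hat k\nu\xi-\frac{2(wr^2\psi y_\delta')'}{y_\delta}\xi^2 .
\end{equation}
The last term equals $[2(1+\delta)\alpha+O(a^2)]\xi^2$. The boundary term is nonnegative at the inner end. At $R$ it is compensated by the contribution of the outer region, because $\hat k(R)\le1$.

In $V$ we write $\mu(s-\xi)^2-L\xi^2\ge-2\mu s\xi-2\xi^2$ and use $-\mu s=W\nu+2w\xi+4z\eta$. Completing the squares in $\nu$ and $\eta$ gives
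\begin{equation}
V+4wr\hat k\nu\xi\ge-\Big[2\alpha+\frac{(\alpha W+2wr\hat k)^2}{LrW}+\frac{4z\alpha^2}{L}\Big]\xi^2 .
\end{equation}
On $[r_+,R]$ the ratio $W/L$ lies between two positive constants, so the last two terms in the bracket are $O(a^2)$ uniformly in $\ell$. The remaining integrand is at least $[2\delta ar-O(a^2)]\xi^2$. It is nonnegative for small $a$, and hence $Q\ge0$ for every $\ell$.

\medskip
\noindent\textbf{Result 3.} \emph{If the solution $y$ of Eq. (\ref{ODE}) is positive on $[r_+,\infty]$, the black hole is stable for all sufficiently small $m_g>0$. If $y$ has a zero at a finite radius, then for all sufficiently small $m_g>0$ every multipole $\ell\ge1$ has a growing mode. Its rate is bounded below by a positive constant independent of $m_g$ and $\ell$.}
\medskip

The only case left out is the threshold itself, where the first zero of $y$ is at infinity. Both alternatives occur. For $c_2=0$, the substitution $y=\mathcal Y/r$ gives
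\begin{equation}
r(r\psi_0\mathcal Y')'=(x-z)\mathcal Y,\qquad Q_0[\mathcal Y/r]=\int\Big[r\psi_0\mathcal Y'^2+\frac{x-z}{r}\mathcal Y^2\Big]dr .
\end{equation}

i) Suppose that $Z\le|\Lambda|r_+^4$. Then $x\ge z$, so $\mathcal Y$ is nondecreasing and $y\ge r_+/r$. Since $y'=O(r^{-3})$, this excludes $y(\infty)=0$. These black holes are stable for small $m_g$. They include small neutral ones, whose heat capacity is negative.

ii) Let $N=-\frac12\ln(|\Lambda|r_+^2)>1$, and take the trial function $\mathcal Y=\max\{0,\,1-N^{-1}\ln(r/r_+)\}$. We use $r\psi_0\le r+|\Lambda|r^3/3$ and $\mathcal Y^2\ge1-2N^{-1}\ln(r/r_+)$ to obtain
\begin{equation}
Q_0\le\frac1N+\frac{5}{12N^2}-\frac{Z}{r_+^2}\,\frac{N-1}{2N}.
\end{equation}
This is negative when $Z/r_+^2\ge3/(N-1)$. So any nonzero charge makes the black hole unstable at small $m_g$, once the AdS radius is large enough compared with $r_+$.

\section{Conclusions}

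We derived the quadratic action for the coupled perturbations of the black holes of ModMax-dRGT-like massive gravity. In the ghost-free region the axial sector was always stable. The polar sector reduced to three fields, and its energy contained a single negative term, proportional to $c_1$. This term lowers the energy when the St\"uckelberg fields concentrate on part of the sphere. A related angular collapse was discussed for global monopoles by Goldhaber \cite{Goldhaber}.

For $c_2\le0$ we proved that the entire large van der Waals branch is dynamically stable. For either sign of $c_2$ we proved stability above an explicit radius. We also found that the heat capacity does not decide the question in general. It missed the instability of the cold end of the small branch for $c_2=0$, and that of some of the large black holes considered in Ref. \cite{Source}. The ModMax parameter entered all the criteria through $q^2e^{-\gamma}$, so the results apply to Maxwell theory as well.

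At small graviton mass, one ordinary differential equation separated the stable and unstable black holes, and the growth rate did not vanish with $m_g$. This does not conflict with General Relativity, because the instability is carried by the St\"uckelberg fields, which decouple from the metric at $m_g=0$.

At finite $m_g$ our conditions for stability and for instability are sufficient ones, and a region between them remains undecided. Our analysis is also linear. It would be interesting to find the end state of the instability, and in particular to see whether nonspherical static black holes branch off at its threshold.

\end{document}
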